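\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ts}{\tilde{\sigma}_{-1}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Spoof perfect factorizations with prescribed factors]{Odd, spoof perfect factorizations\\ with prescribed factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BYU Computational Number Theory Group asked whether odd, spoof perfect factorizations share some further structure that would restrict odd perfect numbers. We prove that they have no forbidden non-Eulerian factors: every finite list of odd bases with even exponents occurs in infinitely many odd, spoof perfect factorizations. Under a mild condition on the list, these can be taken to be primitive. The proof is unconditional and uses the large sieve.

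We also obtain a barrier in which the bases are distinct, positive primes and only finiteness is lost. Every odd integer that passes two elementary tests can be extended to an infinite product of odd prime powers along which $\sigma(n)/n$ tends to $2$ in every completion of $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma(n)$ for the sum of the positive divisors of $n$, and put $\sigma_{-1}(n)=\sigma(n)/n$. An \emph{odd perfect number}, or OPN, is an odd solution of $\sigma(n)=2n$. Nobody knows whether one exists. Euler showed that exactly one prime in an OPN has an odd exponent, and Sylvester showed that an OPN is not a multiple of $105$ (see \cite{GJ}). Modern work, such as \cite{Nielsen} and \cite{OR}, excludes enormous numbers of possible partial factorizations by following factor chains. One assumes that $p^a$ exactly divides $n$, deduces that the odd primes in $\sigma(p^a)$ divide $n$, and repeats.

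The reach of such arguments can be tested on a larger class of objects. The following terminology is that of the BYU Computational Number Theory Group \cite{BYU}.

\begin{definition}
A \emph{factorization} $F=\prod_{i=1}^k x_i^{a_i}$ is a finite multiset of \emph{factors} $x_i^{a_i}$, each consisting of a \emph{base} $x_i\in\Z$ and an \emph{exponent} $a_i\geq 1$. Its \emph{value} is the integer obtained by multiplying it out. It is \emph{odd} if all bases are odd, and \emph{nontrivial} if no base is $0$ or $-1$. For nontrivial $F$, set
\[
\tilde\sigma(F)=\prod_{i=1}^k(1+x_i+\cdots+x_i^{a_i}),\qquad
\ts(F)=\prod_{i=1}^k(1+x_i^{-1}+\cdots+x_i^{-a_i}).
\]
Then $F$ is \emph{spoof perfect} if $\ts(F)=2$. It is \emph{primitive} if, in addition, no proper subfactorization is spoof perfect. We write $[F]^b$ for $b$ copies of $F$.
\end{definition}

All factorizations below are nontrivial. Euler's theorem carries over to this setting: an odd, spoof perfect factorization has exactly one factor with an odd exponent, called its \emph{Eulerian} factor.

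\begin{example}
Descartes found $3^2\cdot7^2\cdot11^2\cdot13^2\cdot22021^1$. Despite the searches in \cite{Banks} and \cite{Dittmer}, it remains the only known odd example with all bases greater than $1$; see \cite{WZ} for a recent account. Voight \cite{Voight} found $3^4\cdot7^2\cdot11^2\cdot19^2\cdot(-127)^1$.
\end{example}

\begin{example}
In \cite{BYU} it is shown that there are twenty-one odd, primitive examples with at most six bases, and finitely many with any given number of bases. That paper also obtains infinite families by applying identities to particular examples. T\'oth \cite{Toth} found multiperfect analogues by computer. None of these constructions allows the factors to be chosen freely in advance.
\end{example}

Any property common to all odd, spoof perfect factorizations is inherited by OPNs, and the last section of \cite{BYU} asks whether there are further properties of this kind. The natural ones to hope for are statements like Sylvester's, which say that certain factors never occur together. Our main result, Theorem \ref{Thm:Main}, shows that \emph{there is no such statement about factors with even exponents}. Every finite list of them occurs in infinitely many odd, spoof perfect factorizations. It follows that every odd integer divides the value of a primitive one.

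These factorizations use composite, repeated and negative bases, as well as the base $1$. It is therefore natural to ask what can be said when the bases are required to be distinct, positive primes. Theorem \ref{Thm:Primes} shows that factors can still be prescribed, subject to essentially the two standard tests of the factor chain method, if infinitely many factors are allowed. The resulting product is perfect in $\R$ and in every $\Q_p$ at once. The examples of Descartes and Voight show that a proof of the nonexistence of OPNs needs primality and positivity. Theorem \ref{Thm:Primes} shows that these two properties, even together with coprimality and all congruence conditions, do not suffice unless finiteness is also used.

Here is the plan of the paper. Section \ref{Sec:Prelim} collects the tools that we borrow. In Section \ref{Sec:Generate} we construct two bases $x,x'$ whose prime divisors generate the units modulo every power of $(x^2+x+1)(x'^2+x'+1)$; this is the heart of the argument. Section \ref{Sec:Main} deduces the main theorem, and Section \ref{Sec:Primes} treats prime bases. Section \ref{Sec:Questions} states what we have not been able to prove.

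\section{Preliminaries}\label{Sec:Prelim}

Throughout, $v_q$ is the $q$-adic valuation and $\Phi(x)=x^2+x+1$. Let
\[
S=\{3,7,11,13,19,31,37,67,163,191,211,619\}.
\]
By an \emph{$S$-unit} we mean a product of integer powers of these primes. We need one computational discovery from \cite[Section 7]{BYU}.

\begin{prop}\label{Prop:P}
There is an odd factorization $P$ with $\ts(P)=1/3$. It has thirteen distinct factors, all with even exponents, and $\ts$ of each factor is an $S$-unit.
\end{prop}
\begin{proof}
The factors and their multiplicities are as follows.
\[
\begin{array}{c|c|c||c|c|c}
\text{factor}&\tilde\sigma&\text{copies}&\text{factor}&\tilde\sigma&\text{copies}\\ \hline
(-619)^2&7^2\cdot37\cdot211&4&37^2&3\cdot7\cdot67&6\\
(-31)^2&7^2\cdot19&7&67^2&3\cdot7^2\cdot31&5\\
(-19)^2&7^3&2&163^2&3\cdot7\cdot19\cdot67&4\\
(-11)^2&3\cdot37&6&191^2&7\cdot13^2\cdot31&7\\
(-7)^4&11\cdot191&14&211^2&3\cdot13\cdot31\cdot37&2\\
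7^2&3\cdot19&8&2223^2&7^2\cdot163\cdot619&8\\
11^2&7\cdot19&1&&&
\end{array}
\]
Here $2223=3^2\cdot13\cdot19$. The prime $3$ occurs $31$ times in $\tilde\sigma(P)$ and $32$ times in the value of $P$. Every other prime cancels.
\end{proof}

Thus we may divide by any power of $3$. The next fact explains why that is useful.

\begin{prop}\label{Prop:Three}
Let $V>1$ be coprime to $6$. There is an $e\geq1$ with the following property. If $b\equiv1\pmod{V^e}$ and $E\geq e$, then $3^tb\equiv1\pmod{V^E}$ for infinitely many $t\geq1$.
\end{prop}
\begin{proof}
Put $g=3^{\varphi(V)}$. For each prime $q\mid V$ let $f_q=v_q(g-1)\geq1$, and let $e=\max f_q$. Set $N_q=Ev_q(V)\geq f_q$. As $q$ is odd, $g$ has order $q^{N_q-f_q}$ modulo $q^{N_q}$, so it generates the residues that are $1$ modulo $q^{f_q}$. These orders are coprime for different $q$. By the Chinese remainder theorem, $b^{-1}$ is a power of $g$ modulo $V^E$.
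\end{proof}

We use the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} in the following form. There is an absolute constant $c\in(0,1/2)$ such that, for all large $X$, if we delete $\rho(p)\leq\min(2,p-1)$ residue classes modulo each prime $p\leq X^c$, then at least $\frac12X\prod_{p\leq X^c}(1-\rho(p)/p)$ positive integers up to $X$ remain. We fix this $c$.

\begin{prop}\label{Prop:Sieve}
For all large $X$ and every positive multiple $D$ of $3$, the set
\[
\mathcal S(D)=\{1\leq s\leq X:\ s\text{ is odd and every prime factor of }\Phi(Ds)\text{ exceeds }X^c\}
\]
has at least $X/(\log X)^3$ elements.
\end{prop}
\begin{proof}
The number $\Phi(Ds)$ is coprime to $6$. So we delete one class modulo $2$, none modulo $3$, and at most two modulo each larger prime. By Mertens's theorem, the product above is $\gg(\log X)^{-2}$.
\end{proof}

Finally, the large sieve inequality \cite[Theorem 7.13]{IK} gives
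\begin{equation}\label{Eq:LS}
\sum_{f\leq Q}\ \sum_{\substack{\chi\bmod f\\ \text{primitive}}}\Big|\sum_{t\leq N}c_t\chi(t)\Big|^2\leq(Q^2+N)\sum_{t\leq N}|c_t|^2
\end{equation}
for arbitrary complex numbers $c_t$.

\section{Two bases whose prime divisors generate enough units}\label{Sec:Generate}

A factor $x^2$ contributes $\Phi(x)/x^2$ to $\ts$. It can cancel any unwanted odd numerator, but it creates a new and larger one. We will stop this process with an Eulerian factor $y^1$ in which $y$ absorbs the new numerator, while $y+1$ contains only $2$ and primes that already divide bases. The existence of such a $y$ comes from the following result.

\begin{prop}\label{Prop:Generate}
Let $J$ be an odd, positive multiple of $3$. There are odd, positive multiples $x,x'$ of $J$ such that $V=\Phi(x)\Phi(x')$ is coprime to $xx'$, and the primes dividing $xx'$ generate $(\Z/V^e\Z)^\times$ for every $e\geq1$.
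\end{prop}

Small integers generate the units modulo most integers. This can be shown by Linnik's method of applying the large sieve to a high power of a character sum, which we use in Step 2; see \cite{Bellotti} and \cite{KST} for recent results of this type, the latter with random generators. The difficulty here is that the modulus is determined by the generators and lies in a very sparse set. We get around this by choosing many bases independently and then extracting a good pair.

\begin{proof}
Let $X\to\infty$ with $J$ fixed, and put
\[
L=\log X,\quad h=\lceil5/c\rceil,\quad n=\lfloor L^2\rfloor,\quad R=\lfloor(\log L)^2\rfloor,\quad Y=X^{c/R}.
\]
Let $\mathcal M$ be the set of odd, positive integers up to $Y$, so that $|\mathcal M|\geq Y/3$.

{\bf Step 1: Random bases.} Choose $u_1,\ldots,u_R$ independently and uniformly from $\mathcal M$. Put $D=Ju_1\cdots u_R\leq JX^c\leq X$. Then choose $s$ uniformly from $\mathcal S(D)$ and put $x=Ds$. We call these data a \emph{sample}.

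We have $\Phi(x)\leq X^5$, and all prime factors of $\Phi(x)$ exceed $X^c$. Hence there are at most $h$ of them, and $\Phi(x)$ is coprime to every element of $\mathcal M$. A prime $q>X^c$ does not divide $D$, so $q\mid x\Phi(x)$ for at most three classes of $s$ modulo $q$. By Proposition \ref{Prop:Sieve},
\begin{equation}\label{Eq:Rare}
\Pr\big(q\mid x\Phi(x)\big)\leq 3\Big(\frac Xq+1\Big)\frac{L^3}{X}\leq6L^3X^{-c}.
\end{equation}

{\bf Step 2: Few characters are biased.} Put $Q=X^{10(h+1)}$. Consider the primitive characters $\chi$ whose conductor $f$ satisfies $1<f\leq Q$ and has only prime factors greater than $X^c$. Call such a character \emph{biased} if $\chi(u)=1$ for more than three quarters of the $u\in\mathcal M$. In that case $|\sum_{u\in\mathcal M}\chi(u)|\geq Y/6$.

Let $k=\lceil20(h+1)R/c\rceil$, so that $Y^k\geq Q^2$. We can write
\[
\Big(\sum_{u\in\mathcal M}\chi(u)\Big)^k=\sum_{t\leq Y^k}c_t\chi(t),\qquad 0\leq c_t\leq\tau_k(t),
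\]
where $\tau_k$ is the $k$-fold divisor function and $c_t$ does not depend on $\chi$. Since $\tau_k(t)^2\leq\tau_{k^2}(t)$, we have $\sum c_t^2\leq Y^k(1+k\log Y)^{k^2}$. By \eqref{Eq:LS}, the number of biased characters is at most
\[
2\cdot36^k(1+k\log Y)^{k^2}=\exp\big(O((\log L)^5)\big)=X^{o(1)}.
\]
Let $\mathcal E$ consist of the least prime factors of their conductors. Then $|\mathcal E|\leq X^{o(1)}$.

{\bf Step 3: Each sample generates the groups of the others.} Take $n+1$ independent samples, indexed by $0\leq j\leq n$. Denote the multipliers in the $j$th sample by $u_{j,1},\ldots,u_{j,R}$ and its base by $x_j$, and put $V_j=\Phi(x_j)$. For a set $I$ of indices, write
\[
V_I=\prod_{i\in I}V_i,\qquad G_I=(\Z/V_I^2\Z)^\times,
\]
and abbreviate $G_{\{i\}}$ to $G_i$. We claim that the following both hold with probability $1-o(1)$.
\begin{itemize}
\item[(a)] No $V_i$ has a prime factor in $\mathcal E$, and $\gcd(V_i,x_jV_j)=1$ whenever $i\neq j$.
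\item[(b)] If $1\leq|I|\leq h+1$ and $j\notin I$, then $u_{j,1},\ldots,u_{j,R}$ generate $G_I$.
\end{itemize}

By \eqref{Eq:Rare} and independence, (a) fails with probability at most
\[
\big((n+1)|\mathcal E|+(n+1)^2h\big)\cdot6L^3X^{-c}=o(1).
\]

For (b), fix $I$ and $j$. Condition on the samples indexed by $I$, and suppose that $V_I$ has no prime factor in $\mathcal E$. The $u_{j,t}$ are still independent and uniform in $\mathcal M$. A proper subgroup of $G_I$ lies in the kernel of a nontrivial character. The conductor of that character divides $V_I^2\leq Q$, so the primitive character inducing it is not biased. Therefore each $u_{j,t}$ lies in any given proper subgroup with probability at most $3/4$.

The group $G_I$ is a product of at most $r=h(h+1)$ cyclic groups. If the $u_{j,t}$ do not generate it, then they fail to span the vector space $G_I/G_I^\ell$ for one of the $O(L)$ primes $\ell$ dividing $|G_I|$. Fix $\ell$ and reveal the vectors in order. If they fail to span, the span grows at fewer than $r$ positions, and at each other position the new vector lies in the proper subspace spanned by its predecessors. Summing over the possible sets of positions where the span grows, we bound the probability of this by
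\[
\sum_{i<r}\binom Ri\Big(\frac34\Big)^{R-i}\leq R^r\Big(\frac34\Big)^{R-r}.
\]
Summing over $\ell$, $I$ and $j$, the probability that (a) holds and (b) fails is
\[
O\big(n^{h+2}LR^r(3/4)^R\big)=o(1).
\]
This proves the claim. Fix a large $X$ and samples satisfying (a) and (b).

{\bf Step 4: A good pair.} Call $i\in\{1,\ldots,n\}$ \emph{bad} if the multipliers in samples $0$ and $i$ together fail to generate $G_{\{0,i\}}=G_0\times G_i$. For each bad $i$, choose a character of this group that has prime order $\ell_i$ and equals $1$ on all those multipliers. Write it as $\psi_i\chi_i$, where $\psi_i$ is a character of $G_0$ and $\chi_i$ is a character of $G_i$.

If $\chi_i$ were trivial, then $\psi_i$ would be a nontrivial character equal to $1$ on all the $u_{i,t}$, contrary to (b). In the same way, $\psi_i$ is nontrivial. So both have order $\ell_i$, and in particular $\ell_i$ divides $|G_0|$.

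Suppose that a set $I$ of $h+1$ bad indices had the same prime $\ell_i=\ell$. The characters of $G_0$ of order dividing $\ell$ form a vector space of dimension at most $h$. Hence $\prod_{i\in I}\psi_i^{e_i}=1$ for some integers $e_i$ that are not all divisible by $\ell$. Then $\prod_{i\in I}\chi_i^{e_i}$ is a nontrivial character of $G_I=\prod_{i\in I}G_i$ that equals $1$ on all the $u_{0,t}$. This contradicts (b).

Since $|G_0|\leq X^{10}$ has $O(L)$ prime factors, there are only $O(L)$ bad indices. For large $X$ this is less than $n$, so some $i$ is not bad. Take $x=x_0$ and $x'=x_i$. By (a), $V$ is coprime to $xx'$, and by construction the primes dividing $xx'$ generate $(\Z/V^2\Z)^\times$.

If $q$ is an odd prime, an integer congruent to $1$ modulo $q^2$ is an $\ell$th power modulo every power of $q$, for every prime $\ell$. Thus for $e\geq2$ every character of prime order modulo $V^e$ is defined modulo $V^2$. It follows that the same primes generate $(\Z/V^e\Z)^\times$ for all $e\geq1$.
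\end{proof}

\section{Every list of non-Eulerian factors occurs}\label{Sec:Main}

We now have what we need to prove the main theorem.

\begin{thm}\label{Thm:Main}
Let $F$ be any nontrivial, odd factorization whose exponents are all even.

{\bf (1)} There are infinitely many nontrivial, odd, spoof perfect factorizations that contain $F$ and have at most seventeen further distinct factors.

{\bf (2)} If $\ts(F')$ is not an $S$-unit for any nonempty subfactorization $F'$ of $F$, then infinitely many of them are primitive.
\end{thm}
\begin{proof}
(1) Let $A=\tilde\sigma(F)$ and let $B$ be the value of $F$. Both are odd and positive, and $\ts(F)=A/B$. Choose an odd prime $p_0\notin S$ that does not divide $AB$. Apply Proposition \ref{Prop:Generate} with
\[
J=p_0AB\prod_{p\in S}p
\]
to obtain $x$, $x'$ and $V$. Put $w=xx'$. As $V$ is odd and coprime to $w$, it is coprime to $6$. Let $e$ be given by Proposition \ref{Prop:Three}.

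The primes dividing $w$ generate the finite group $(\Z/V^e\Z)^\times$. So there is a positive integer $d$, composed of those primes, with $2d\equiv1\pmod{V^e}$. Having fixed $d$, choose $E\geq e$ with $d\mid w^E$. Since $p_0A\mid w$, we have $p_0Ad\mid w^{2E}$.

By Proposition \ref{Prop:Three}, there are infinitely many $t\geq1$ for which
\[
y=2\cdot3^td-1
\]
is divisible by $V^E$. For each such $t$, the number
\[
W=B\cdot\frac{w^{2E}}{Ad}\cdot\frac{y}{V^E}
\]
is an odd, positive multiple of $p_0$. Let $P_t$ be a minimal subfactorization of $[P]^t$ with $\ts(P_t)=3^{-t}$, where $P$ is as in Proposition \ref{Prop:P}. Define
\[
C_t=[x^2\cdot(x')^2]^E\cdot P_t\cdot y^1\cdot1^{W-1}.
\]
This is a nontrivial, odd factorization with at most seventeen distinct factors, and
\begin{equation}\label{Eq:Value}
\ts(C_t)=\frac{V^E}{w^{2E}}\cdot\frac1{3^t}\cdot\frac{2\cdot3^td}{y}\cdot W=\frac{2B}{A}.
\end{equation}
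Hence $F\cdot C_t$ is spoof perfect. Different values of $t$ give different Eulerian factors.

(2) Suppose that a proper subfactorization of $F\cdot C_t$ is spoof perfect. It contains $y^1$, because $\ts$ of every other factor is a $2$-adic unit. Its complement $H$ is then nonempty, omits $y^1$, and satisfies $\ts(H)=1$.

Every prime dividing a base of $H$ divides $w$. A prime factor of $\Phi(x)$ or $\Phi(x')$ therefore cannot cancel in $\ts(H)$, so $H$ contains no copy of $x^2$ or $(x')^2$. Consequently $p_0$ divides no base of $H$. Since $p_0\mid W$, the factor $1^{W-1}$ is not in $H$ either.

Thus $H=F'\cdot P'$, with $F'$ contained in $F$ and $P'$ contained in $P_t$. Now $\ts(F')=1/\ts(P')$ is an $S$-unit, so $F'$ is empty. Then $P'$ is nonempty with $\ts(P')=1$, contrary to the minimality of $P_t$.
\end{proof}

Some hypothesis is needed in (2), since $F$ may itself contain a subfactorization on which $\ts$ equals $1$. An example from \cite{BYU} is $(-3)^2\cdot7^2\cdot7^2\cdot(-19)^2$.

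\begin{cor}
Every odd integer divides the value of an odd, primitive spoof perfect factorization.
\end{cor}
\begin{proof}
Given an odd integer $b$, let $F$ be the single factor $(5b)^2$. The reduced denominator of $\ts(F)$ is divisible by $5$, and $5\notin S$.
\end{proof}

\begin{cor}\label{Cor:Values}
Every positive rational number with positive $2$-adic valuation equals $\ts(C)$ for infinitely many nontrivial, odd factorizations $C$.
\end{cor}
\begin{proof}
The derivation of \eqref{Eq:Value} used only that $A$ and $B$ are odd and positive. Further powers of $2$ are supplied by copies of $1^1$.
\end{proof}

The true function $\sigma_{-1}$ behaves quite differently. For instance, it omits $10/9$, because every multiple $n$ of $9$ has $\sigma_{-1}(n)\geq13/9$.

\section{Distinct prime bases and infinitely many factors}\label{Sec:Primes}

In this section all bases are distinct, positive primes. Recall that $m$ is a \emph{unitary divisor} of $N$ if $v_p(m)=v_p(N)$ for every prime $p\mid m$.

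\begin{definition}
For an odd, positive integer $m$, let $\F(m)$ be the set of primes that divide $\sigma(m)$ but not $2m$. We call these the \emph{forced} primes of $m$. Put
\[
U(m)=\sigma_{-1}(m)\prod_{p\in\F(m)}\frac p{p-1}.
\]
We say that $m$ is \emph{admissible} if $v_p(\sigma(m))\leq v_p(2m)$ for every prime $p\mid2m$, and $U(m)<2$.
\end{definition}

These conditions are close to being necessary for $m$ to be a unitary divisor of an OPN. The first one is necessary. If $m$ contains the Eulerian factor, it is also necessary that
\[
U(m)\prod_{p\in\F(m)}(1-p^{-3})\leq2,
\]
because each forced prime then has exponent at least $2$. The numbers $1$, $5$ and $13^5$ are admissible.

We need two ways of enlarging an admissible number. The first adjoins a prime of our choice while barely changing $\sigma_{-1}$ modulo powers of the other small primes.

\begin{prop}\label{Prop:Adjoin}
Let $m$ be admissible and let $p\nmid2m$ be prime. Put $U^*=U(m)$ if $p\in\F(m)$, and $U^*=U(m)p/(p-1)$ otherwise. Suppose that $U^*<2$. For every integer $Q\geq1$ and every $\varepsilon>0$, there is an $a\geq1$ such that:
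\begin{itemize}
\item[(1)] $mp^a$ is admissible and $U(mp^a)<U^*+\varepsilon$;
\item[(2)] every prime in $\F(mp^a)\setminus\F(m)$ exceeds $Q$;
\item[(3)] $v_q(\sigma_{-1}(p^a)-1)\geq v_q(Q)$ for every prime $q\neq p$.
\end{itemize}
\end{prop}
\begin{proof}
Take $a=\ell-1$, where $\ell>2mpQ$ is a large prime congruent to $1$ modulo $\varphi(Q(p-1))$. Part (3) follows from Euler's congruence and the identity
\[
\sigma_{-1}(p^a)-1=\frac{p^a-1}{(p-1)p^a}.
\]

Let $q$ be a prime factor of $\sigma(p^a)=(p^\ell-1)/(p-1)$. If $q\mid p-1$, then $\sigma(p^a)\equiv\ell\pmod q$, which gives the contradiction $q=\ell>p$. So $p$ has order $\ell$ modulo $q$, and $q\equiv1\pmod\ell$. This proves (2) and shows that $\sigma(p^a)$ is coprime to $2mp$. The valuation conditions for $mp^a$ therefore hold once $a\geq v_p(\sigma(m))$.

Since $\sigma(p^a)<\ell^\ell$, there are fewer than $\ell$ such primes $q$. Hence
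\[
U(mp^a)\leq U^*\prod_{q\mid\sigma(p^a)}\frac q{q-1}\leq U^*\exp\Big(\sum_{i=1}^{\ell}\frac1{i\ell}\Big).
\]
The right side tends to $U^*$ as $\ell\to\infty$, which proves (1).
\end{proof}

The second adjoins one large prime that makes $\sigma_{-1}$ congruent to $2$ modulo a chosen integer.

\begin{prop}\label{Prop:Correct}
Let $m$ be admissible, and let $Q\geq1$ be an integer with no prime factor in $\F(m)$. There are a prime $r>2mQ$ and an $a\geq1$ such that:
\begin{itemize}
\item[(1)] $mr^a$ is admissible;
\item[(2)] every prime in $\F(mr^a)\setminus\F(m)$ exceeds $Q$;
\item[(3)] $v_q(\sigma_{-1}(mr^a)-2)\geq v_q(Q)$ for every prime $q\mid Q$.
\end{itemize}
\end{prop}
\begin{proof}
Write $2m/\sigma(m)=u_0/w$ in lowest terms. Then $u_0\mid2m$, and by admissibility the primes dividing $w$ are exactly those in $\F(m)$. By Dirichlet's theorem, fix a prime $\ell>2mQ$ with
\[
\ell w\equiv1\pmod Q\qquad\text{and}\qquad U(m)\frac{\ell}{\ell-1}<2.
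\]
Put $u=u_0\ell$ and $a=u-1$.

Let $Z>\ell\sigma(m)$ be large, and put $M=Q\prod_{q\leq Z}q$, the product being over primes. Implied constants may depend on everything except $Z$. Linnik's theorem \cite[Chapter 18]{IK} says that the least prime in a reduced residue class is bounded by a constant times a fixed power of the modulus. So there is a prime $r\equiv1\pmod{uM}$ with $\log r=O(Z)$.

We have $\sigma(r^a)\equiv u\pmod{uM}$, so $\sigma(r^a)=uT$ with $T\equiv1\pmod M$. Therefore
\begin{equation}\label{Eq:Correct}
\sigma_{-1}(mr^a)=\frac{2w}{u_0}\cdot\frac{uT}{r^a}=2\cdot\frac{\ell wT}{r^a}.
\end{equation}
Part (3) follows because $\ell w$, $T$ and $r$ are all $1$ modulo $Q$. Each new forced prime divides $\ell T$, and every prime factor of $T$ exceeds $Z$. This proves (2).

The number $\ell wTr$ is coprime to $2m$, so \eqref{Eq:Correct} gives $v_q(\sigma(mr^a))=v_q(2mr^a)$ for all primes $q\mid2m$. Also $r\nmid\sigma(mr^a)$. Finally, $\log T=O(Z)$, so $T$ has $O(Z/\log Z)$ prime factors. Hence
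\[
U(mr^a)\leq U(m)\cdot\frac{\ell}{\ell-1}\cdot\frac r{r-1}\cdot\Big(1+\frac1Z\Big)^{O(Z/\log Z)},
\]
which is less than $2$ for large $Z$.
\end{proof}

\begin{thm}\label{Thm:Primes}
Let $m$ be admissible and let $z\geq2$ be an integer. There are distinct odd primes $p_1,p_2,\ldots$ not dividing $m$, each lying in $\F(m)$ or exceeding $z$, and positive integers $a_1,a_2,\ldots$, such that
\[
\lim_{k\to\infty}\sigma_{-1}(mp_1^{a_1}\cdots p_k^{a_k})=2
\]
in $\R$ and in $\Q_q$ for every prime $q$.
\end{thm}
\begin{proof}
Apply Proposition \ref{Prop:Adjoin} with $Q=z$ to each prime of $\F(m)$ in turn. This gives an admissible number $m_z$ whose forced primes all exceed $z$. Suppose that $j>z$ and that we have an admissible $m_{j-1}$ whose forced primes all exceed $j-1$. Construct $m_j$ in two steps.
\begin{itemize}
\item If $j$ is a prime satisfying the hypotheses of Proposition \ref{Prop:Adjoin} for $m_{j-1}$, adjoin a power of $j$ by that proposition, with $Q=j!$. The hypotheses hold whenever $j$ is forced, so after this step all forced primes exceed $j$.
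\item Apply Proposition \ref{Prop:Correct} with $Q=j!$, and call the result $m_j$.
\end{itemize}
Then $m_j$ is admissible and its forced primes exceed $j$. Let $p_1^{a_1},p_2^{a_2},\ldots$ be the prime powers adjoined, in order.

Fix a prime $q$ and let $j>\max(q,z+1)$. Then $\sigma_{-1}(m_{j-1})$ is congruent to $2$ modulo $q^{v_q((j-1)!)}$. The first step of stage $j$ preserves this congruence, by Proposition \ref{Prop:Adjoin}(3). Hence the whole sequence of partial products tends to $2$ in $\Q_q$.

In $\R$ the partial products increase and stay below $2$, so they have a limit $\lambda\leq2$. In particular, $\sum_i1/p_i$ converges. Each forced prime $p$ of $m_j$ exceeds $j$ and is adjoined no later than stage $p$. Therefore
\[
1\leq\frac{U(m_j)}{\sigma_{-1}(m_j)}\leq\prod_{p_i>j}\frac{p_i}{p_i-1}\longrightarrow1,
\]
and $U(m_j)\to\lambda$. If $\lambda<2$, then $U(m_{j-1})j/(j-1)<2$ for all large $j$. Every large prime $j$ would then be adjoined by the end of stage $j$, contrary to the convergence of $\sum_i1/p_i$. Thus $\lambda=2$.
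\end{proof}

Call an infinite product $N$ of powers of distinct odd primes an \emph{infinite OPN} if $\sigma_{-1}$ of its partial products tends to $2$ in every completion of $\Q$. This is a supernatural number with finite exponents. (Pollack \cite{Pollack} uses supernatural numbers in the opposite direction, to prove finiteness theorems.) Convergence in $\Q_q$ gives
\[
\sum_{p^a\parallel N}v_q(\sigma(p^a))=v_q(2N)
\]
for every prime $q$. So $\sigma(N)=2N$ holds exactly, one prime at a time, and the case $q=2$ shows that $N$ has Euler's form. A factor chain that follows $N$ never meets an excess of any prime and never becomes abundant.

Truncating the product gives a statement about ordinary integers.

\begin{cor}
Let $m$ be admissible, let $Q\geq1$, and let $\varepsilon>0$. There is an odd integer $n$ of Euler's form, having $m$ as a unitary divisor, such that
\[
2-\varepsilon<\frac{\sigma(n)}n<2\qquad\text{and}\qquad\frac{\sigma(n)}n\equiv2\pmod Q,
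\]
where the reduced denominator of $\sigma(n)/n$ is coprime to $Q$.
\end{cor}

We can also determine exactly which analogues of Sylvester's theorem on three primes hold for infinite OPNs.

\begin{cor}
A product of three distinct odd primes divides some infinite OPN if and only if it is not $105$.
\end{cor}
\begin{proof}
The primes $3$ and $7$ must have even exponents, and $\sigma_{-1}(3^2\cdot5\cdot7^2)>2$. This excludes $105$.

If the three primes do not include both $3$ and $5$, then the product of their ratios $p/(p-1)$ is at most $\frac32\cdot\frac76\cdot\frac{11}{10}<2$. Starting from $m=1$, we may adjoin all three by Proposition \ref{Prop:Adjoin} with $\varepsilon$ small.

If they are $3$, $5$ and $p\geq11$, start from $m=5$. Here $3$ is forced and $U(5)p/(p-1)\leq\frac95\cdot\frac{11}{10}<2$, so we may adjoin $p$ and then $3$. In both cases Theorem \ref{Thm:Primes} finishes the proof.
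\end{proof}

\section{What remains open}\label{Sec:Questions}

Our theorems limit the ways in which OPNs might be ruled out, but they do not decide whether one exists. Nor do they give a second finite example with all bases odd and greater than $1$. The proof of Theorem \ref{Thm:Main} depends on the negative bases in $P$, and on the factor $1^{W-1}$, which cancels the uncontrolled cofactor $y/V^E$. In particular, the two groups of questions that close \cite{BYU}, on nonprimitive factorizations and on new families avoiding the base $1$, are not settled here.

The proof also suggests two further questions.
\begin{itemize}
\item Does Theorem \ref{Thm:Main}(1) remain true, without the bound on distinct factors, if none of the added bases may equal $1$?
\item Is $1/q$, for every odd prime $q$, equal to $\ts$ of an odd factorization with even exponents? A positive answer would extend Corollary \ref{Cor:Values} to $2$-adic valuation zero. It would also allow any Eulerian factor $x^a$ with $x\equiv a\equiv1\pmod4$ to be prescribed along with $F$.
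\end{itemize}

\end{document}
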